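# Exact partial separability conditions for one and many copies of multiqubit states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seevinck and Uffink gave a hierarchy of necessary conditions for the partial separability of $N$ qubits, which bound anti-diagonal matrix elements by diagonal ones. We find the strongest conditions of this form for mixtures over an arbitrary family of splits. For bipartite splits they become Hall-type inequalities that are necessary and sufficient for all X states. Our main result makes the hierarchy exact for any number $m$ of copies. For every Dür–Cirac state and every family of splits, the $m$-th tensor power is partially separable if and only if the $m$-th entrywise power is. This is decided by a linear program whose size does not depend on $m$. We obtain the exact white noise robustness of $m$ copies of the GHZ state at every level of the hierarchy, for qubits and for qudits. In particular, every $m\ge2$ occurs as the least number of copies that activates genuine multipartite entanglement, as conjectured by Yamasaki et al.

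## I. Introduction

A state of $N$ parties can be entangled without being genuinely $N$-partite entangled. It may be a mixture of states that each factorize under some split of the parties, and the splits needed for such a mixture determine its partial separability class [1,2]. Seevinck and Uffink [1] gave necessary conditions for all levels and classes of this classification. Their conditions involve only the diagonal and the anti-diagonal of the density matrix.

Later work showed that conditions of this kind can be exact for one copy of a state. This is known for the biseparability of X states [3,4], for part of the $k$-separability hierarchy of noisy GHZ states [5], and for the entanglement depth of states with one anti-diagonal pair [6].

Much less is known for several copies. Copies of a biseparable state can be genuinely entangled [7,8], and sufficiently many always are, unless the state is separable under a fixed split [9]. Yamasaki et al. [8] bounded the number of copies needed for noisy GHZ states. They proved their bound tight for two copies of three qubits, and conjectured that every number of copies is the minimal one for some state. The step from two to three copies is also the subject of recent work [11]. To our knowledge, the exact thresholds for general $N$ and $m$ have remained open.

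We improve the conditions of Ref. [1] in two ways. First, we give inequalities that involve all anti-diagonal elements at once, and show that no stronger bounds on their moduli follow from the same diagonal data (Theorem 1). For mixtures over any family of bipartite splits they characterize all X states (Theorem 2).

Second, we give a necessary and sufficient condition for $m$ copies of a Dür–Cirac state, for all $N$, all $m$ and all families of splits (Theorem 3). Necessity follows by the method of Ref. [8]. The new part is sufficiency, for which we construct a separable decomposition of the tensor power.

Section II fixes the notation and reviews the known conditions. Section III derives the new ones, first for one copy and then for many. Section IV applies them to noisy states, and Section V discusses their limits.

## II. Partial separability and known conditions

### A. Splits, copies and matrix elements

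A *split* $\alpha$ is a partition of the $N$ parties into at least two blocks. A split with two blocks is a *cut*. A positive operator is *$\alpha$-separable* if it is a sum of tensor products of positive operators on the blocks. For a nonempty family $\mathcal A$ of splits, it is *$\mathcal A$-separable* if it is a sum of $\alpha$-separable operators with $\alpha\in\mathcal A$. We ignore normalization where it plays no role.

Taking all splits with $k$ blocks gives $k$-separability. Taking all splits whose blocks have at most $\ell<N$ parties gives entanglement depth at most $\ell$. The classes of Refs. [1,2] are logical combinations of properties of this type. A state that is not biseparable is called genuinely entangled.

In $\rho^{\otimes m}$, party $j$ holds the $j$-th qubit of every copy, and splits still refer to the $N$ parties. A tensor product of operators that are separable under the same split is separable under that split. Nonnegative diagonal matrices are separable under every split.

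Write $\bar y$ for the complement of a string $y\in\{0,1\}^N$. The pairs $x=\{y,\bar y\}$ form a group $G$ of order $2^{N-1}$ under bitwise addition. Its zero is $\{0\dots0,1\dots1\}$. A nonzero element $S\in G$ can be identified with the cut that separates the zeros of its strings from the ones. For a split $\alpha$, let $V_\alpha\subseteq G$ be the subgroup of pairs whose strings are constant on each block. Its nonzero elements are the cuts obtained by joining blocks of $\alpha$.

For a state $\rho$, in any choice of local bases, put

$$
r_x=|\rho_{y,\bar y}|,\qquad b_x=\sqrt{\rho_{y,y}\,\rho_{\bar y,\bar y}},\qquad c=r_0 . \tag{1}
$$

Positivity gives $r_x\le b_x$. Up to the labelling of $x$, the quantities $\langle X_x\rangle^2+\langle Y_x\rangle^2$ and $\langle I_x\rangle^2-\langle Z_x\rangle^2$ of Ref. [1] equal $4r_x^2$ and $4b_x^2$.

An *X state* vanishes outside the diagonal and the anti-diagonal. A *single-coherence state* is an X state with $r_x=0$ for all $x\ne0$. A *Dür–Cirac state* is a single-coherence state with $\rho_{y,y}=\rho_{\bar y,\bar y}$ for all $y$. Up to a local phase, this is the family of Ref. [2].

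### B. Separability conditions

**(I)** The conditions of Seevinck and Uffink [1] include

$$
r_x\le b_{x+S}\quad(S\in V_\alpha)\qquad\text{for $\alpha$-separable states}, \tag{2}
$$

$$
r_x\le\sum_{S\ne0}b_{x+S}\qquad\text{for biseparable states}. \tag{3}
$$

For $k$-separability they sum over one chosen cut from each $k$-partite split, and they recover the bound $r_x\le2^{-k}$ of Ref. [12]. For X states, (3) is sufficient [3,4], and so is (2) when $\alpha$ is a cut [13]. Han and Kye [14] also characterized the three-qubit X states that are mixtures over two given cuts.

**(II)** Lyu [6] optimized the weights in bounds on one anti-diagonal element, improving on the uniform weights of Ref. [15]. Define

$$
\nu_{\mathcal A}(b)=\max\Big\{\sum_{\alpha\in\mathcal A}\mu_\alpha\ :\ \mu_\alpha\ge0,\ \sum_{\alpha:\,S\in V_\alpha}\mu_\alpha\le b_S\ \text{ for all }S\ne0\Big\}. \tag{4}
$$

Then $c\le\nu_{\mathcal A}(b)$ is necessary for $\mathcal A$-separability, and it is sufficient for Dür–Cirac states. Ref. [6] states this for entanglement depth, but its argument does not depend on the family. It also treats single-coherence states with arbitrary diagonal, and leaves states with several coherences as an open problem.

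**(III)** If every party applies the operator $|0\rangle\langle0\dots0|+|1\rangle\langle1\dots1|$ to its $m$ qubits, then $\rho^{\otimes m}$ is mapped to the entrywise, or Hadamard, power $\rho^{\circ m}$ [8,16]. The map is local, so

$$
\rho^{\otimes m}\ \text{is $\mathcal A$-separable}\ \Longrightarrow\ \rho^{\circ m}\ \text{is $\mathcal A$-separable}. \tag{5}
$$

Yamasaki et al. [8] combined this with (3). Weinbrenner et al. [10] found that the converse of (5) fails in general. They also reported numerical evidence that the map is optimal for three-qubit GHZ-symmetric states.

**(IV)** Palazuelos and de Vicente [9] showed that there is no uniform bound on the number of copies needed for activation. This does not determine that number for a given state, or show that every value occurs.

## III. Deriving the new separability conditions

### A. The single-copy case

Call a coset $x+V_\alpha$ with $\alpha\in\mathcal A$ a *cell*. Consider the inequalities

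$$
\sum_x u_x r_x\le\sum_x w_x b_x\quad\text{for all }u,w\ge0\text{ such that }\sum_{x\in C}u_x\le\sum_{x\in C}w_x\text{ for every cell }C. \tag{6}
$$

By Farkas' lemma, they hold if and only if there are weights $\mu_C\ge0$ on the cells with

$$
r_x\le s_x:=\sum_{C\ni x}\mu_C\le b_x\qquad\text{for all }x\in G. \tag{7}
$$

**Theorem 1.** *Every $\mathcal A$-separable $N$-qubit state satisfies (6). Conversely, if a state satisfies (6), there is an $\mathcal A$-separable state with the same $b_x$ and with all $r_x$ at least as large.*

*Proof.* Let $\psi=\bigotimes_B\psi_B$ factorize under $\alpha$. The product
$$\psi(y)\psi(\bar y)=\prod_B\psi_B(y_B)\psi_B(\bar y_B)$$
does not change when $y$ is flipped on a block. Its modulus is therefore constant on the cosets of $V_\alpha$.

Write an $\mathcal A$-separable state as $\sum_j|\psi_j\rangle\langle\psi_j|$ with vectors of this kind, and put $s_x=\sum_j|\psi_j(y)\psi_j(\bar y)|$. Then $s$ is a nonnegative combination of indicator functions of cells. The triangle inequality gives $r_x\le s_x$, and the Cauchy–Schwarz inequality gives $s_x\le b_x$. This proves (7).

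For the converse, take a cell $C$ of $\alpha$ and a string $y$ occurring in it. Average the projector onto $\bigotimes_B(|y_B\rangle+\epsilon_B|\bar y_B\rangle)$ over all signs with $\prod_B\epsilon_B=1$. A matrix element survives only if its two strings differ on no block or on all blocks. The result is an $\alpha$-separable X matrix $\tau_C$ whose diagonal and anti-diagonal entries are 1 on $C$ and 0 elsewhere.

Add to $\sum_C\mu_C\tau_C$ the diagonal matrix with entries $b_x-s_x$. The sum is $\mathcal A$-separable, has the prescribed $b_x$, and has anti-diagonal entries $s_x\ge r_x$. Its trace is $2\sum_xb_x\le1$. A filter $\mathrm{diag}(\lambda,1/\lambda)$ on one qubit preserves all the quantities (1) and changes the trace to $(\lambda^2+\lambda^{-2})\sum_xb_x$, which can be made 1. If all $b_x$ vanish, take a basis state instead. ∎

Thus (6) implies every necessary condition that depends only on the quantities (1) and becomes harder to satisfy as the $r_x$ grow. This includes all the matrix-element conditions of Ref. [1]. Keeping only the cells through $0$ in (7) gives $c\le\nu_{\mathcal A}(b)$, which is condition (II).

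### B. Mixtures over bipartite splits

Suppose that $\mathcal A$ consists of cuts. The cells are then the edges $\{x,x+S\}$, $S\in\mathcal A$, of a graph on $G$. For $J\subseteq G$, let $\Gamma(J)$ be the set of neighbours of $J$. Call $J$ *independent* if it contains no edge.

**Theorem 2.** *Let $\mathcal A$ be a family of cuts. Every $\mathcal A$-separable state satisfies*

$$
\sum_{x\in J}r_x\le\sum_{x\in\Gamma(J)}b_x\qquad\text{for all independent }J\subseteq G. \tag{8}
$$

*For X states these inequalities are also sufficient.*

*Proof.* Necessity is (6), with $u$ and $w$ the indicator functions of $J$ and $\Gamma(J)$.

That (8) implies (6) is a standard argument for fractional matchings. Let $u,w$ be as in (6) and put $\delta=u-w$, with positive and negative parts $\delta^\pm$. On every edge $\delta_x+\delta_{x'}\le0$. So for $t>0$ the set $J_t=\{x:\delta_x>t\}$ is independent, and $\Gamma(J_t)\subseteq\{x:\delta_x<-t\}$. Integrating (8) over $t$ gives $\sum\delta_x^+r_x\le\sum\delta_x^-b_x$. Adding $\sum\min(u_x,w_x)r_x\le\sum\min(u_x,w_x)b_x$ gives (6), and hence (7).

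To decompose an X state, define

$$
z_x=\big(\rho_{y,y}|y\rangle\langle y|+\rho_{\bar y,\bar y}|\bar y\rangle\langle\bar y|\big)/b_x \tag{9}
$$

if $b_x>0$, and $z_x=|y\rangle\langle y|+|\bar y\rangle\langle\bar y|$ otherwise. The two entries of $z_x$ have product 1. For $|\gamma_x|\le1$, let

$$
t_x=z_x+\gamma_x|y\rangle\langle\bar y|+\gamma_x^*|\bar y\rangle\langle y| . \tag{10}
$$

The operator $t_x+t_{x+S}$ is supported on a $2\otimes2$ subspace with respect to the cut $S$. It is positive. Partial transposition exchanges its two coherences, up to conjugation, so its partial transpose is positive too. Hence it is separable under $S$ [17].

Choose $\gamma_x=\rho_{y,\bar y}/s_x$, or $\gamma_x=0$ if $s_x=0$. Then $\rho$ equals $\sum_{\{x,x'\}}\mu_{\{x,x'\}}(t_x+t_{x'})$ plus a nonnegative diagonal matrix. ∎

If $\mathcal A$ contains all cuts, the nonempty independent sets are single points, and (8) is (3).

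Theorem 2 also decides whether an X state has entanglement depth at most $\ell$, whenever $(2N-2)/3\le\ell<N$. In this range, every split with blocks of size at most $\ell$ refines a cut with both sides of size at most $\ell$. Indeed, if a block has at least $N-\ell$ parties, split it off. Otherwise join blocks until their union first has at least $N-\ell$ parties. It then has at most $2(N-\ell-1)\le\ell$. This answers the question of Ref. [6] about several coherences for this range of depths.

### C. Many copies: setting the stage

The quantities (1) of $\rho^{\circ m}$ are $r_x^m$ and $b_x^m$. By (5) and Theorem 1, if $\rho^{\otimes m}$ is $\mathcal A$-separable, then (6) holds for these powers. In particular, for an arbitrary state,

$$
c^m\le\nu_{\mathcal A}(b^m), \tag{11}
$$

where $b^m$ has entries $b_S^m$.

We now prepare the converse. Let $\rho$ be a single-coherence state with $c>0$, and make its coherence positive by a local phase. With $z_x$ as in (9), put

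$$
g=z_0+|0\dots0\rangle\langle1\dots1|+|1\dots1\rangle\langle0\dots0|,\qquad\beta_S=b_S/c .
$$

Since $b_0\ge c$, we have

$$
\rho/c=g+\sum_{S\ne0}\beta_Sz_S+\Delta \tag{12}
$$

with $\Delta$ nonnegative and diagonal. The building blocks of the decomposition are the operators

$$
h_\alpha=g+\sum_{S\in V_\alpha\setminus\{0\}}z_S . \tag{13}
$$

If $\alpha$ is a cut, $h_\alpha$ is $\alpha$-separable by the argument following (10).

If $\rho$ is a Dür–Cirac state, $h_\alpha$ is $\alpha$-separable for every split. This follows from the phase averaging of Refs. [2,6], which we state for $d$ levels for later use. Let $L_\alpha$ be the set of nonconstant strings in $\{0,\dots,d-1\}^N$ that are constant on each block of $\alpha$. Then

$$
\sum_{i,j=0}^{d-1}|i\dots i\rangle\langle j\dots j|+\sum_{y\in L_\alpha}|y\rangle\langle y|\quad\text{is $\alpha$-separable}. \tag{14}
$$

To see this, average the projector onto $\bigotimes_B\sum_ie^{\mathrm i\theta_{B,i}}|i\dots i\rangle_B$ over all phases with $\sum_B\theta_{B,i}=0$ mod $2\pi$ for each $i$. The element between strings $y$ and $y'$ survives exactly when, for each $i$, the difference $\delta_{y_B,i}-\delta_{y'_B,i}$ does not depend on $B$. This means that $y=y'$ or that both strings are constant.

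As an example, take three qubits with $\Delta=0$ and all three $\beta_S$ equal to $\beta=1/\sqrt3$. Then (11) is an equality for biseparability and $m=2$. Comparing coefficients gives

$$
(\rho/c)^{\otimes2}=\frac13\sum_Sh_S\otimes h_S+\frac{\beta(1-\beta)}2\sum_{S\ne T}(h_S\otimes z_T+z_T\otimes h_S)+\Big(\frac23-\beta\Big)\sum_{S\ne T}z_S\otimes z_T .
$$

All coefficients are positive and every term is separable under some cut. This is the case settled in Ref. [8].

Two difficulties arise in general. With more copies there are cross terms of all orders, and each must be matched exactly. At levels $k\ge3$, different splits also draw on the same $z_S$.

### D. The $m$-copy case

**Theorem 3.** *Let $m\ge1$. Suppose that either*

- *$\rho$ is a Dür–Cirac state and $\mathcal A$ is any family of splits, or*
- *$\rho$ is any single-coherence state and $\mathcal A$ is a family of cuts.*

*Then the following are equivalent:*

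1. *$\rho^{\otimes m}$ is $\mathcal A$-separable.*
2. *$\rho^{\circ m}$ is $\mathcal A$-separable.*
3. *$c^m\le\nu_{\mathcal A}(b^m)$.*

For a family of cuts, $\nu_{\mathcal A}(b)=\sum_{S\in\mathcal A}b_S$. So $m$ copies of a single-coherence state are biseparable if and only if

$$
c\le\Big(\sum_{S\ne0}b_S^m\Big)^{1/m}. \tag{15}
$$

For $m=1$ this is condition (3) at $x=0$. As $m\to\infty$ it becomes $c\le\max_{S\neq0}b_S$, which is condition (2) for some cut. The two kinds of conditions in Ref. [1] are thus the end points of one exact family.

The proof rests on a lemma about tensor powers. Let $\Omega$ be a finite set, and let $g$ and $z_S$ $(S\in\Omega)$ be vectors in a real vector space. Fix a family $\mathfrak A$ of subsets of $\Omega$, and put $h_A=g+\sum_{S\in A}z_S$. Let $K_m$ be the convex cone generated by the $m$-fold tensor products in which, for a single $A\in\mathfrak A$, each factor is either $h_A$ or one of the $z_S$, $S\in\Omega$. Set $K_0=[0,\infty)$.

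**Lemma.** *Let $v=g+\sum_S\beta_Sz_S$ with $\beta_S\ge0$. If there is a random set $A\in\mathfrak A$ with $\Pr(S\in A)\le\beta_S^m$ for all $S$, then $v^{\otimes m}\in K_m$.*

*Proof.* We use induction on $m$. The case $m=0$ is trivial.

*Step 1: reduction to equality.* Put $\tilde\beta_S=\Pr(S\in A)^{1/m}\le\min(1,\beta_S)$ and $\tilde v=g+\sum_S\tilde\beta_Sz_S$. For $j<m$ we have $\Pr(S\in A)\le\tilde\beta_S^{\,j}$, so $\tilde v^{\otimes j}\in K_j$ by induction. Inserting a factor $z_S$ at any position maps $K_j$ into $K_{j+1}$.

Call a vector *large* if it is $\tilde v$ plus a nonnegative combination of the $z_S$. Expanding the large factors gives the following fact.

> (∗) A tensor product of $m$ factors, each large or equal to some $z_S$, lies in $K_m$ if at least one factor is a $z_S$.

Since $v$ is large, $v^{\otimes m}-\tilde v^{\otimes m}\in K_m$ by (∗). We may therefore assume $v=\tilde v$, that is, $0\le\beta_S\le1$ and $\Pr(S\in A)=\beta_S^m$. With

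$$
\kappa_S=\frac1{1+\beta_S+\dots+\beta_S^{m-1}}
$$

we then have

$$
1-\beta_S=\kappa_S\Pr(S\notin A). \tag{16}
$$

*Step 2: splitting the coefficients.* For a word $\omega\in(\Omega\cup\{g\})^m$, let $e_\omega$ be the tensor product with factor $z_S$ where $\omega_i=S$ and factor $g$ where $\omega_i=g$. Then $v^{\otimes m}=\sum_\omega f(\omega)e_\omega$, where $f(\omega)=\prod_{i:\,\omega_i\in\Omega}\beta_{\omega_i}$.

Order $\Omega$ so that $\beta_S$ is nondecreasing, and order the pairs $(S,i)\in\Omega\times\{1,\dots,m\}$ lexicographically. For positions of $\omega$ that carry letters of $\Omega$, write $j\prec i$ if $(\omega_j,j)$ comes before $(\omega_i,i)$. Given $A$ and $\omega$, define

$$
O=\{i:\omega_i\in\Omega\setminus A\},\qquad I=\{i:\omega_i\in A\},
$$

$$
P_i=\prod_{j\in O,\ j\prec i}\beta_{\omega_j},\qquad Q_i=\prod_{j\in I,\ j\prec i}\beta_{\omega_j}.
$$

The product $P_iQ_i$ does not depend on $A$. Telescoping, and then using (16), gives

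$$
1-f(\omega)=\sum_{i:\,\omega_i\in\Omega}(1-\beta_{\omega_i})\prod_{j\prec i}\beta_{\omega_j}=\mathbb E_A\sum_{i\in O}\kappa_{\omega_i}P_iQ_i .
$$

Hence $f=\mathbb E_A[\varphi_A+R_A]$, where

$$
\varphi_A(\omega)=1-\sum_{i\in O}\kappa_{\omega_i}P_i,\qquad R_A(\omega)=\sum_{i\in O}\kappa_{\omega_i}P_i(1-Q_i). \tag{17}
$$

It suffices to show, for each $A$, that $\sum_\omega\varphi_A(\omega)e_\omega$ and $\sum_\omega R_A(\omega)e_\omega$ both lie in $K_m$.

*Step 3: the first part.* The number $\varphi_A(\omega)$ depends only on the set $O$ and on the letters there. Summing over the letters in $A\cup\{g\}$ at any other position produces a factor $h_A$. So $\sum_\omega\varphi_A(\omega)e_\omega$ is a linear combination of generators of $K_m$ with coefficients $\varphi_A$. We must show that $\varphi_A\ge0$.

For $1\le n\le m$ define

$$
\sigma_n(a)=\frac{1+a+\dots+a^{n-1}}{1+a+\dots+a^{m-1}}\le1 .
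$$

This function is nonincreasing on $[0,1]$, because for $a>0$

$$
\frac1{\sigma_n(a)}-1=\frac{1+a+\dots+a^{m-n-1}}{a^{-1}+\dots+a^{-n}},
$$

with an empty numerator when $n=m$. We claim that for $0\le a_1\le\dots\le a_n\le1$,

$$
\sum_{l=1}^n\sigma_1(a_l)\,a_1\cdots a_{l-1}\le\sigma_n(a_1). \tag{18}
$$

This is clear for $n=1$. By induction on $n$, the left side is at most

$$
\sigma_1(a_1)+a_1\sigma_{n-1}(a_2)\le\sigma_1(a_1)+a_1\sigma_{n-1}(a_1)=\sigma_n(a_1).
$$

List the numbers $\beta_{\omega_i}$, $i\in O$, in the order $\prec$. They are nondecreasing, there are at most $m$ of them, and $\kappa_S=\sigma_1(\beta_S)$. So (18) gives $\varphi_A\ge0$.

*Step 4: the second part.* Telescoping once more,

$$
1-Q_i=\sum_{l\in I,\ l\prec i}(1-\beta_{\omega_l})Q_l .
$$

Insert this in (17), and collect the words with $\omega_i=S\notin A$ and $\omega_l=T\in A$. This gives

$$
\sum_\omega R_A(\omega)e_\omega=\sum\kappa_S(1-\beta_T)\;v_1\otimes\dots\otimes v_m . \tag{19}
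$$

The sum on the right runs over $S\notin A$, $T\in A$ and $i\ne l$ such that $(T,l)$ comes before $(S,i)$. The factors are $v_i=z_S$, $v_l=z_T$, and $v_j=g+\sum_U\eta_{j,U}z_U$ for all other $j$, where

$$
\eta_{j,U}=\begin{cases}\beta_U&\text{if $U\notin A$ and $(U,j)$ comes before $(S,i)$},\\ \beta_U&\text{if $U\in A$ and $(U,j)$ comes before $(T,l)$},\\ 1&\text{otherwise}.\end{cases}
$$

Since $\eta_{j,U}\ge\beta_U$, each of these $v_j$ is large. The coefficients in (19) are nonnegative, so the sum lies in $K_m$ by (∗). ∎

*Proof of Theorem 3.* The implications $1\Rightarrow2\Rightarrow3$ follow from (5) and Theorem 1.

Assume 3. If $c=0$, the state is diagonal and there is nothing to prove. Otherwise, take an optimal solution of (4) for $b^m$ and divide it by its total weight, which is at least $c^m$. This gives a random split $\alpha\in\mathcal A$ with

$$
\Pr(S\in V_\alpha)\le b_S^m/c^m=\beta_S^m\qquad(S\ne0).
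$$

Apply the Lemma to (12), with $A=V_\alpha\setminus\{0\}$. The set $\Omega$ consists of the cuts and one further label for $\Delta$, which belongs to no $A$. We obtain $(\rho/c)^{\otimes m}\in K_m$.

Each generator of $K_m$ is a tensor product of nonnegative diagonal matrices and copies of a single $h_\alpha$. By Section III C, it is $\alpha$-separable. Hence $\rho^{\otimes m}$ is $\mathcal A$-separable. ∎

## IV. Strength of the conditions

Condition (11) is a statement about $m$ copies, but it is evaluated on single-copy data. As in Refs. [1,18], one local setting gives all the $b_S$, and $N$ further settings give $c$ when the coherence is real. We now evaluate the conditions for specific states.

### A. White noise robustness and the number of copies

Consider $N$ systems of any dimension $d\ge2$ in the state

$$
\rho(p)=(1-p)|\mathrm{GHZ}\rangle\langle\mathrm{GHZ}|+p\,\frac{\mathbb 1}{d^N},\qquad|\mathrm{GHZ}\rangle=\frac1{\sqrt d}\sum_{i=0}^{d-1}|i\dots i\rangle .
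$$

Let $Y=\nu_{\mathcal A}(1,\dots,1)$. This number depends on neither $d$ nor $m$.

**Corollary.** *For every $N$, $d$, $m$ and $\mathcal A$, the state $\rho(p)^{\otimes m}$ is $\mathcal A$-separable if and only if*

$$
p\ge p_m:=\frac{d^{N-1}}{d^{N-1}+Y^{1/m}} . \tag{20}
$$

*Proof.* Let $p<1$ and put $\beta=p/[(1-p)d^{N-1}]$. Then (20) reads $Y\beta^m\ge1$.

Projecting every qudit onto the levels $0$ and $1$ gives a qubit operator with $b_S/c=\beta$ for all cuts. So (11) proves necessity.

For sufficiency, let $\Omega$ consist of the nonconstant strings $y$, with $z_y=|y\rangle\langle y|$, and one further label for $\Delta=\sum_i|i\dots i\rangle\langle i\dots i|$. Let $g$ be the first sum in (14). Then $\rho(p)$ is proportional to $g+\beta\sum_yz_y+\beta\Delta$.

An optimal solution of (4) gives a random split with $\Pr(S\in V_\alpha)\le1/Y$ for every cut. If $y\in L_\alpha$, the cut that separates the parties $j$ with $y_j=y_1$ from the others belongs to $V_\alpha$. Hence $\Pr(y\in L_\alpha)\le1/Y\le\beta^m$. The Lemma with $A=L_\alpha$, together with (14), completes the proof. ∎

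Any known single-copy qubit threshold therefore determines the threshold for all $m$ and $d$. Table I lists some cases.

| Property | $Y$ |
|---|---|
| Separability under one fixed split | $1$ |
| Biseparability | $2^{N-1}-1$ |
| $k$-separability, $k\ge(N+1)/2$, $N\ge3$ | $N/(2k-N)$, from Ref. [5] |
| Depth at most $\ell$, $(2N-2)/3\le\ell<N$ | number of cuts with both sides of size at most $\ell$ |
| Depth at most $\ell$, any $\ell<N$ | the optimum $Y^*(N,\ell)$ of Ref. [6] |

*Table I. Values of $Y$ in Eq. (20).*

For biseparability of qubits, (20) shows that the bound of Ref. [8] is exact for all $N$ and $m$. For three qubits, $p_m=4/(4+3^{1/m})$, which rises from $4/7$ to $4/5$.

If $0<p<d^{N-1}/(d^{N-1}+1)$, the least number of copies that is not $\mathcal A$-separable is exactly

$$
m_*=\left\lfloor\frac{\ln Y}{\ln\big[d^{N-1}(1-p)/p\big]}\right\rfloor+1 . \tag{21}
$$

If no cut belongs to all the $V_\alpha$, the uniform distribution on $\mathcal A$ shows that $Y>1$. Then $p_m$ is strictly increasing in $m$. At $p=p_{m-1}$, the state remains $\mathcal A$-separable for $m-1$ copies and ceases to be so for $m$.

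This applies to $k$-separability for $2\le k\le N-1$, and to depth at most $\ell$ for $2\le\ell\le N-1$, since any two parties then share a block in some allowed split. The case $k=2$ proves Conjecture (i) of Ref. [8] for every $N\ge3$ and every $m\ge2$.

### B. Decoherence of the GHZ state

Theorem 3 also covers the decoherence processes considered in Ref. [1].

(i) Depolarizing each qubit with degree $p$ produces a Dür–Cirac state. For a cut with $s$ qubits on one side,

$$
2c=(1-p)^N,\qquad 2b_S=B_s:=\big(1-\tfrac p2\big)^{N-s}\big(\tfrac p2\big)^s+\big(1-\tfrac p2\big)^s\big(\tfrac p2\big)^{N-s}.
$$

So (11) is exact at all levels. In particular, $m$ copies are biseparable if and only if

$$
(1-p)^{Nm}\le\frac12\sum_{s=1}^{N-1}\binom NsB_s^m .
$$

(ii) Dissipation of each qubit with degree $p$ produces a single-coherence state with $2c=(1-p)^{N/2}$ and $2b_S=[p(1-p)]^{N/2}$. By (15), $m$ copies are biseparable if and only if

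$$
p\ge(2^{N-1}-1)^{-2/(Nm)} .
$$

For large $N$ the threshold tends to $4^{-1/m}$. Thus one copy stays genuinely entangled up to $p=1/4$, and two copies up to $p=1/2$.

### C. States with several coherences

Two examples show that (6) is strictly stronger, already for one copy, than condition (II) applied to each anti-diagonal element separately.

First take five qubits and $\ell=3$. The allowed cuts are the ten of type $2|3$. The sum of two different one-qubit cuts is of this type, so independent sets have at most two elements. By Theorem 2, an X state has depth at most 3 if and only if

$$
r_x\le\sum_{S\text{ of type }2|3}b_{x+S},\qquad r_x+r_{x'}\le\sum_{x''\ne x,x'}b_{x''},
$$

for all $x$, and for all $x'$ such that $x+x'$ is a one-qubit cut. Up to normalization, let $r=b=t$ at such a pair, and let $r=0$, $b=1$ elsewhere. The single-element conditions allow $t\le10$, whereas the exact range is $t\le7$.

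Next take the four-qubit Smolin state [19] with a fraction $p$ of white noise. It has $r_x=(1-p)/8$ on the four pairs of even weight, and $r_x=0$, $b_x=p/16$ on the four pairs of odd weight. Every tripartite split has a one-qubit block, so each of its cells contains equally many even and odd pairs. By (6), 3-separable states obey

$$
\sum_{x\text{ even}}r_x\le\sum_{x\text{ odd}}b_x .
$$

This is violated for all $p<2/3$, the range in which Ref. [1] detects the mere presence of entanglement. In contrast, giving weight $p/48$ to each of the six tripartite splits in (4) shows that condition (II) is satisfied once $p\ge1/2$.

## V. Discussion

The inequalities (6) are the strongest upper bounds on the anti-diagonal moduli in terms of the geometric means $b_x$, for every family of splits. For families of cuts they characterize all X states. For Dür–Cirac states, Theorem 3 determines the partial separability class of every tensor power. No other test on the $m$ copies, however collective, can exclude a class that the Hadamard map leaves open. This includes the GHZ-symmetric states for which Ref. [10] found numerical evidence of optimality.

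The restriction to one coherence in Theorem 3 cannot simply be dropped. Ref. [10] considers a three-qubit GHZ-diagonal state with $r=b\propto(5,4,3,0)$. Its entrywise square is biseparable, since $25=16+9$, but two copies of it are genuinely entangled. Likewise, (6) is not sufficient for all X states once splits with three or more blocks occur, because the phases of the coherences then matter [20].

We leave two questions open. One is whether the converse of (5) holds for single-coherence states with an arbitrary diagonal and splits with more than two blocks. That would settle dissipation at all levels. The other is which condition replaces (11) when there are several coherences.
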